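# A sharp criterion for blow-up of solutions to a $p$-Laplace equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two perfect conductors lie at a small distance $\delta$ in a power-law medium. Gorb and Novikov found the rate at which the electric field blows up as $\delta\to0$, provided that a flux $\mathcal R_0$, computed for touching conductors, is not zero. We remove this hypothesis. For every $p>1$ and every dimension $d\ge2$, if $\mathcal R_0=0$, then the maximal field converges to the finite maximal field of the touching problem. For two spheres the field therefore either blows up at the full rate or stays bounded. For $p>2$ we also find the law for the potential difference when $\mathcal R_0=0$. The boundedness criterion holds for any number of conductors.

## 1 Introduction

A composite tends to fail where its field is largest, and at high contrast this usually happens in the gaps between particles. It is therefore important to know exactly which applied loads such a gap amplifies. We answer this question for perfectly conducting particles in a bounded domain of $\mathbb R^d$ whose background medium obeys the law

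$$\boldsymbol J=|\boldsymbol E|^{p-2}\boldsymbol E,\qquad \boldsymbol E=\nabla u,\qquad p>1. \tag{1}$$

Let $u_\delta$ be the potential when two equal spheres are $\delta$ apart, and let $u_0$ be the potential when they touch. Let $\mathcal R_0$ be the flux of $u_0$ through one sphere. For $p>(d+1)/2$ it is known [6, 5] that

$$\|\nabla u_\delta\|_{L^\infty}=\Big[\big(|\mathcal R_0|/C_o\big)^{\frac1{p-1}}+o(1)\Big]\,\delta^{-\frac{d-1}{2(p-1)}} \tag{2}$$

with an explicit $C_o>0$. When $\mathcal R_0=0$, this leaves every slower rate of blow-up possible. Our main result implies that, for **every** applied potential,

$$\|\nabla u_\delta\|_{L^\infty}=(1+o(1))\max\Big\{\big(|\mathcal R_0|/C_o\big)^{\frac1{p-1}}\delta^{-\frac{d-1}{2(p-1)}},\ \|\nabla u_0\|_{L^\infty}\Big\}. \tag{3}$$

The new case, $\mathcal R_0=0$, is proved for all $p>1$ and $d\ge2$, and for $C^{1,\alpha}$ particles with any order of contact. The difficulty is that superposition is unavailable, while the linearized equation degenerates on the critical set of $u_0$. We avoid linearization by truncating $u_\delta-u_0$ between its values on the two particles. A separate argument gives the finer asymptotics for $p>2$. It shows that for $d\ge3$ a peak of finite height can survive in the gap, although $\nabla u_0$ vanishes at the contact point.

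Section 2 states the problem and the results. Section 3 proves the auxiliary Proposition 2.1, and Section 4 treats the linearized problem. The main theorem is proved in Section 5 and the remaining statements in Section 6. We close the introduction with a review of earlier work.

E. S. Bao, Y. Y. Li and B. Yin [1] obtained the optimal rates for $p=2$ in all dimensions. H. Kang, H. Lee and K. Yun [7] proved exponential decay of $\nabla u_0$ at the contact point and expressed the limiting stress concentration factor through the touching solution. For $p=d=2$, expansions with a bounded remainder were found by H. Kang, M. Lim and K. Yun [8] and by H. Li, Y. Y. Li and Z. Yang [11]. In that linear planar setting they already imply boundedness when the leading coefficient vanishes.

Y. Gorb and A. Novikov [6] introduced $\mathcal R_0$ and established (2) for $d=2,3$, integer $p\ge d$ and $\mathcal R_0\neq0$. G. Ciraolo and A. Sciammetta [3] studied anisotropic media with $1<p\le d$.

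H. Dong, Z. Yang and H. Zhu [5] found the leading term of the gradient for all $p>1$ and $d\ge2$ at a quadratic contact. H. Dong and L. Xu [4] treated partially flat and $C^{1,\gamma}$ particles.

H. Li, P. Li and P. Zhang [10] expressed the gradient through the potential difference with a bounded remainder for the Finsler $p$-Laplacian, extending an isotropic result of Li, Zhang and Zhou cited there. They also used a truncation, comparing $u_0$ with an affine function, to show that the load $x_d$ causes blow-up. In [5, 10] the normalized potential difference is found up to an unquantified $o(1)$. Those results therefore do not decide whether the field blows up when the leading coefficient is zero.

## 2 Formulation and Main Results

Let $d\ge2$ and $1<p<\infty$. Write $J(\xi)=|\xi|^{p-2}\xi$ for both vectors and scalars, and $e=(0,\dots,0,1)$. Let $\Omega\subset\mathbb R^d$ be a bounded $C^{1,\alpha_0}$ domain, $0<\alpha_0\le1$.

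The particles $\mathcal B_0^1,\mathcal B_0^2\subset\Omega$ are closures of $C^{1,\alpha_0}$ domains with disjoint interiors. We assume that the contact set $\Sigma=\mathcal B_0^1\cap\mathcal B_0^2$ is not empty, and that the outer normal of $\mathcal B_0^1$ equals $e$ on $\Sigma$. Any two touching convex particles satisfy this after a rotation. Put

$$V_1=-e/2,\quad V_2=e/2,\qquad \mathcal B_\delta^i=\mathcal B_0^i+\delta V_i,\qquad \Omega_\delta=\Omega\setminus(\mathcal B_\delta^1\cup\mathcal B_\delta^2).$$

For small $\delta>0$ the potential solves

$$\begin{aligned}\nabla\cdot J(\nabla u_\delta)&=0&&\text{in }\Omega_\delta,\\ u_\delta&=T_\delta^i&&\text{in }\mathcal B_\delta^i,\ i=1,2,\\ \int_{\partial\mathcal B_\delta^i}J(\nabla u_\delta)\cdot n\,ds&=0,&&i=1,2,\\ u_\delta&=U&&\text{on }\partial\Omega.\end{aligned}\tag{4}$$

Here $n$ points out of the particles, and boundary values of gradients are taken from the background side. Equivalently, $u_\delta$ minimizes $\int_\Omega|\nabla u|^p$ among functions that equal $U$ on $\partial\Omega$ and are constant on each particle. We set $t_\delta=T_\delta^2-T_\delta^1$.

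By homogeneity we assume $\|U\|_{C^{1,\alpha_0}}\le1$. Constants $c,C,C_k$ do not depend on $\delta$ or $U$, while $o(\cdot)$ refers to a fixed $U$.

Three related minimizers will be used.

* The *touching solution* $u_0$ equals $U$ on $\partial\Omega$ and a single free constant $T_0$ on $\mathcal B_0^1\cup\mathcal B_0^2$. We use this definition for every $p$.
* For $|t|\le2$, the function $u_{\delta,t}$ is defined like $u_\delta$, but with the potential difference prescribed to be $t$. Thus $u_\delta=u_{\delta,t_\delta}$.
* Let $X_\delta$ consist of all $\phi\in W_0^{1,p}(\Omega)$ that are constant on each $\mathcal B^i_\delta$, and let $[\phi]=\phi|_{\mathcal B_\delta^2}-\phi|_{\mathcal B_\delta^1}$. The function $\psi_\delta$ attains the *capacity of the gap*

$$\mathcal C_\delta=\min\Big\{\int_\Omega|\nabla\phi|^p:\ \phi\in X_\delta,\ [\phi]=1\Big\}.\tag{5}$$

Poincaré's inequality gives $\mathcal C_\delta\ge c$. We measure the local width of the gap by $h_\delta=\operatorname{dist}(\cdot,\mathcal B_\delta^1)+\operatorname{dist}(\cdot,\mathcal B_\delta^2)$, and we call $\Pi_\delta(r)=\{x\in\Omega_\delta:h_\delta(x)\le r\}$ the *neck*. Versions of most of the following estimates appear in [4, 5, 6, 7] for more special geometries.

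**Proposition 2.1** *Let $I$ be the closed interval between the values of $u_{\delta,t}$ on the two particles. For every $k\geq1$,*

$$|u_0-T_0|+|\nabla u_0|\le C_kh_0^k\quad\text{in }\Omega_0,\tag{6}$$

$$|\nabla\psi_\delta|\le C/h_\delta\quad\text{in }\Omega_\delta,\qquad \lim_{r\to0}\ \sup_\delta\ \sup_{\Pi_\delta(r)}|h_\delta\nabla\psi_\delta-e|=0,\tag{7}$$

$$\operatorname{dist}(u_{\delta,t},I)+|\nabla u_{\delta,t}-t\nabla\psi_\delta|\le C_kh_\delta^k\quad\text{in }\Omega_\delta.\tag{8}$$

*The field $\nabla u_0|_{\Omega_0}$ has a continuous extension $E_0$ to $\overline\Omega$ that vanishes on $\Sigma$, and*

$$\|\nabla u_{\delta,t}-t\nabla\psi_\delta-E_0\|_{L^\infty(\Omega_\delta)}\to0\quad\text{as }(\delta,t)\to(0,0).\tag{9}$$

Define

$$\mathcal R_0=\int_{\partial\mathcal B_0^2}J(E_0)\cdot n\,ds,\qquad \tau_+=\frac12\sum_{i=1}^2\max_{\partial\mathcal B_0^i}E_0\cdot e,\qquad \tau_-=\frac12\sum_{i=1}^2\min_{\partial\mathcal B_0^i}E_0\cdot e.\tag{10}$$

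Note that $|\tau_\pm|\le\|\nabla u_0\|_{L^\infty}$. The main result is the following.

**Theorem 2.2** *Let $p>1$ and $d\ge2$.*

*(i) If $\mathcal R_0=0$, then $|t_\delta|\le C\delta$, all limit points of $t_\delta/\delta$ lie in $[\tau_-,\tau_+]$, and*

$$\lim_{\delta\to0}\|\nabla u_\delta\|_{L^\infty(\Omega_\delta)}=\|\nabla u_0\|_{L^\infty(\Omega_0)}.\tag{11}$$

*(ii) If $\mathcal R_0\ne0$ and $\Sigma$ has zero surface measure, then $\|\nabla u_\delta\|_{L^\infty}\to\infty$.*

*(iii) If $\mathcal C_\delta\to\infty$, then for every $U$ we have $\mathcal C_\delta J(t_\delta)\to\mathcal R_0$ and*

$$\|\nabla u_\delta\|_{L^\infty}=(1+o(1))\max\Big\{\frac1\delta\Big(\frac{|\mathcal R_0|}{\mathcal C_\delta}\Big)^{\frac1{p-1}},\ \|\nabla u_0\|_{L^\infty}\Big\}.\tag{12}$$

*(iv) If $p\ge2$, then $\|\nabla u_\delta\|_{L^\infty}\le C+C\delta^{-1}(|\mathcal R_0|/\mathcal C_\delta)^{1/(p-1)}$, uniformly in $U$.*

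When $\mathcal R_0=0$, part (i) together with (7) and (9) gives

$$\nabla u_\delta=E_0+\frac{t_\delta}{h_\delta}\,e+o(1)\quad\text{uniformly in }\Omega_\delta.\tag{13}$$

The next theorem describes the amplitude $t_\delta$ in this formula.

**Theorem 2.3** *Suppose $\mathcal R_0=0$.*

*(i) If $p>2$, then*

$$\mathcal C_\delta J(t_\delta)+a\,t_\delta=\mathcal R_1\delta+o(\delta),\tag{14}$$

*where $a\ge0$ and $\mathcal R_1$ are computed from $u_0$ by (24) below. Moreover, $a>0$ unless $E_0$ vanishes on the whole boundary of one particle.*

*(ii) If $p<2$, then $t_\delta=O(\delta^\beta)$ for every $\beta<2/p$. In particular, $\nabla u_\delta-E_0\to0$ uniformly.*

For two spheres of radius $R$, put $\gamma=p-(d+1)/2$. If $\gamma>0$, then

$$\mathcal C_\delta=(C_o+o(1))\,\delta^{-\gamma},\qquad C_o=(\pi R)^{\frac{d-1}2}\frac{\Gamma(\gamma)}{\Gamma(p-1)},\tag{15}$$

so that (12) becomes (3). For $d=3$ the constant is $C_o=\pi R/(p-2)$. This agrees with [5] and differs from the table in the arXiv version of [6].

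**Corollary 2.4** *For two spheres of radius $R$, with $p>2$ and $\mathcal R_0=0$, the potential difference behaves as in Table (16).*

| dimension | limit as $\delta\to0$ |
|---|---|
| $d=2$ | $J(t_\delta)\,\delta^{-\gamma-1}\to\mathcal R_1/C_o$ |
| $d=3$ | $t_\delta/\delta\to\tau$, the unique root of $C_oJ(\tau)+a\tau=\mathcal R_1$ |
| $d\ge4$ | $a\,t_\delta/\delta\to\mathcal R_1$ |

(16)

These limits can be nonzero, and the bound $\tau_+$ cannot be lowered.

**Proposition 2.5** *Let $p>2$ and $\varepsilon\in(0,1)$. For two equal spheres there are $\Omega$ and $U$ such that $\mathcal R_0=0$ and $a,\mathcal R_1,\tau_+>0$. If $d\ge3$, they can be chosen so that $\lim t_\delta/\delta>(1-\varepsilon)\tau_+$.*

Finally, consider $N$ particles $\mathcal B_\delta^i=\mathcal B_0^i+\delta V_i$ of class $C^{1,\alpha_0}$, whose interiors are disjoint at $\delta=0$. The vectors $V_i$ are arbitrary, except that $(V_j-V_i)\cdot n_i>0$ on $\mathcal B_0^i\cap\mathcal B_0^j$ for $i\neq j$, where $n_i$ is the outer normal of $\mathcal B^i_0$. Let $u_0$ be the minimizer among functions that are constant on each connected component of $\bigcup\mathcal B_0^i$. Let $\mathcal R_0^i$ be its flux through $\partial\mathcal B_0^i$.

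**Theorem 2.6** *Let $p>1$ and $d\ge2$. If all $\mathcal R_0^i$ vanish, then $\|\nabla u_\delta\|_{L^\infty}\le C$. If some $\mathcal R_0^i\ne0$ and the contact sets have zero surface measure, then $\|\nabla u_\delta\|_{L^\infty}\to\infty$.*

Some finer questions about $t_\delta$ are not settled here. We do not find its exact order when $p<2$ or when $\mathcal R_0=\mathcal R_1=0$. The last line of (16) determines $\lim t_\delta/\delta$ only if $a>0$, and excluding the exceptional case in Theorem 2.3(i) is a unique continuation problem for the $p$-Laplacian. Theorems 2.2 and 2.6 do not depend on these questions.

## 3 Proof of Proposition 2.1

We rely on four standard facts, and we often write $h$ for $h_\delta$.

**(A) Algebra.** For $(\xi,\eta)\neq(0,0)$ the matrix $\mathbb M(\xi,\eta)=\int_0^1DJ(\eta+s(\xi-\eta))\,ds$ is symmetric, its eigenvalues are comparable to $(|\xi|+|\eta|)^{p-2}$, and

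$$J(\xi)-J(\eta)=\mathbb M(\xi,\eta)(\xi-\eta).\tag{17}$$

**(B) Regularity** [12, 13]. If $r=h(x)$ is small, the ball $B(x,r/4)$ meets at most one particle. A $p$-harmonic function $v$ that is constant on each particle satisfies, on $\Omega_\delta\cap B(x,r/8)$,

$$r\sup|\nabla v|+r^{1+\alpha}[\nabla v]_{C^\alpha}\le C\operatorname*{osc}_{B(x,r/4)}v\tag{18}$$

for some $\alpha>0$. On $\{h\ge r\}$, uniformly bounded solutions with our boundary data have $C^{1,\alpha}$ bounds up to the boundary that are independent of $\delta$.

**(C) Growth lemma.** Let $v\ge0$ be a bounded subsolution in $B(x,2s)$, either of the $p$-Laplace equation or of a uniformly elliptic linear equation in divergence form. If $v$ vanishes on a fixed fraction of $B(x,s)$, then $\sup_{B(x,s)}v\le\theta\sup_{B(x,2s)}v$ with a fixed $\theta<1$. This is the weak Harnack inequality [14] applied to $\sup v-v$.

**(D) Geometry.** Near a point of $\Sigma$ we have $\Omega_\delta=\{f_1(x')-\delta/2<x_d<f_2(x')+\delta/2\}$, where $f_1\le f_2$ and $\nabla f_i=0$ on $\{f_1=f_2\}$. Suppose $x_j\in\Omega_{\delta_j}$, $\delta_j\ge0$, and $r_j=h_{\delta_j}(x_j)\to0$. Then $\delta_j\to0$ and $x_j$ approaches $\Sigma$. Hence a subsequence of $(\Omega_{\delta_j}-x_j)/r_j$ converges locally in $C^1$ to a horizontal slab of width one. It follows that:

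* for any $L$, we have $r/2\le h\le2r$ on $\Omega_\delta\cap B(x,Lr)$ once $r=h(x)$ is small enough;
* each particle fills a fixed fraction of $B(x,2r)$;
* $\inf_{\Omega_\delta} h_\delta=(1+o(1))\delta$.

We also need a uniform bound. Let $\Theta$ be the Lipschitz function that is the identity on $[\min U,\max U]$, has slope one on $I$, and has slope zero elsewhere. Then $\Theta(u_{\delta,t})$ is admissible and its energy is not larger, so $u_{\delta,t}=\Theta(u_{\delta,t})$ by uniqueness. Hence $|u_{\delta,t}|\le3$. Taking $U=0$ and $t=1$, we see that $\psi_\delta$ lies between its values on the particles. Ordinary truncation gives $|u_0|,|u_\delta|\le1$.

*Step 1: decay in the neck.* Suppose that $0\le v\le C$, that $v$ vanishes on the particles, and that for some $\theta<1$

$$v(x)\le\theta\sup_{B(x,5h(x))}v\quad\text{whenever }x\in\Omega_\delta\text{ and }h(x)\text{ is small}.\tag{19}$$

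Given $k$, choose $l$ with $\theta^l\le2^{-k}$. Apply (19) $l$ times, using (D) with $L=10l$. This gives $\sup_{\Pi_\delta(r)}v\le2^{-k}\sup_{\Pi_\delta(2r)}v$ for $r\le r_k$. Therefore $v\le C_kh^k$.

Let $u=u_{\delta,t}$. The functions $(u-\max I)_+$ and $(\min I-u)_+$ vanish on the particles and are subsolutions across their boundaries. By (C) with $s=2h(x)$, the function $\operatorname{dist}(u,I)$ satisfies (19). This bounds the first term in (8), and (18) then gives

$$|\nabla u_{\delta,t}|\le C|t|/h_\delta+C_kh_\delta^k.\tag{20}$$

The same argument with $\delta=0$ and $I=\{T_0\}$ proves (6). Thus $u_0$ is Lipschitz, and its gradient, set to zero on $\Sigma$, is continuous on $\overline{\Omega_0}\cup\Sigma$. Let $E_0$ be any continuous extension.

*Step 2: the capacity potential.* The first bound in (7) follows from (B). Rescale $\psi_\delta-\psi_\delta|_{\mathcal B_\delta^1}$ as in (D). By (18), a subsequence converges in $C^1_{\rm loc}$, up to the boundary, to a $p$-harmonic function $\psi$ in a slab $\{b<y_d<b+1\}$. This limit has bounded gradient and boundary values $0$ and $1$.

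By (17), the function $v=\psi-(y_d-b)$ solves a uniformly elliptic linear equation. It is bounded and vanishes on both faces. Applying (C) to $v_\pm$, extended by zero, gives $\sup|v|\le\theta\sup|v|$. So $v=0$, and (7) follows.

*Step 3: the difference of two solutions.* Put $z=u-u|_{\mathcal B^1_\delta}-t(\psi_\delta-\psi_\delta|_{\mathcal B_\delta^1})$. It vanishes on both particles, and

$$\operatorname{dist}(u,I)\le|z|\le\operatorname{dist}(u,I)+|t|.$$

Let $r=h(x)$ be small, let $m=\sup_{B(x,5r)}|z|$, and let $\theta$ be the constant of Step 1.

If $|t|\le(1-\theta)m/2$, then $|z(x)|\le\theta m+|t|\le(1+\theta)m/2$.

Otherwise the oscillation of $u$ on $B(x,5r)$ is at most $C|t|$. By (18) and (7), the sum $|\nabla u|+|t\nabla\psi_\delta|$ is then comparable to $|t|/r$ on $\Omega_\delta\cap B(x,4r)$. So $z$ solves a uniformly elliptic equation there, and (C) applies to $z_\pm$.

In both cases $|z|$ satisfies (19) with a fixed constant less than one. Hence $|z|\le C_kh^{2k}$ for every $k$. Each point $x$ of the neck is the vertex of a cone in $\Omega_\delta$ of fixed aperture and height $cr$. On this cone $[\nabla z]_{C^\alpha}\le Cr^{-1-\alpha}$. Difference quotients with step $cr^k$ give

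$$|\nabla z(x)|\le C_k(r^k+r^{\alpha k-1-\alpha}).$$

Since $k$ is arbitrary, (8) holds in the neck. Elsewhere it follows from (B).

*Step 4: convergence.* Let $(\delta,t)\to(0,0)$. By (B) and (8), a subsequence of $u_{\delta,t}$ converges uniformly to a function $u_*$. Away from $\Sigma$ the gradients converge uniformly up to the moving boundaries. The limit is $p$-harmonic in $\Omega_0$, equals $U$ on $\partial\Omega$, and takes one value on both particles. It is Lipschitz by (20).

The identity $\int J(\nabla u_*)\cdot\nabla\phi=0$ holds for a cutoff $\phi\in C_c^\infty(\Omega)$ equal to one near the particles, because it holds for $u_{\delta,t}$. It therefore holds for every Lipschitz $\phi$ that vanishes on $\partial\Omega$ and is constant on $\mathcal B_0^1\cup\mathcal B_0^2$. The same is true for $u_0$. Taking $\phi=u_*-u_0$ and using (A), we get $u_*=u_0$.

This proves (9) outside any fixed neck. Inside a thin neck, both $\nabla u_{\delta,t}-t\nabla\psi_\delta$ and $E_0$ are small. □

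We record three consequences. First, let $\phi$ be bounded, locally Lipschitz off $\Sigma$, and zero on $\partial\Omega$, with $h_0|\nabla\phi|$ bounded. Cutting off near $\Sigma$ and using (6), we obtain Green's formula

$$\int_\Omega J(\nabla u_0)\cdot\nabla\phi=-\sum_i\int_{\partial\mathcal B_0^i}\phi\,J(E_0)\cdot n\,ds.\tag{21}$$

By minimality the total flux of $u_0$ is zero, so its flux through $\partial\mathcal B_0^1$ is $-\mathcal R_0$.

Second, let $\mathcal R(\delta,t)$ be the flux of $u_{\delta,t}$ through $\partial\mathcal B_\delta^2$, so that $\mathcal R(\delta,t_\delta)=0$. For $\phi\in X_\delta$ the Euler–Lagrange equations read

$$\int_\Omega J(\nabla u_{\delta,t})\cdot\nabla\phi=-\mathcal R(\delta,t)[\phi],\qquad\int_\Omega J(\nabla\psi_\delta)\cdot\nabla\phi=\mathcal C_\delta[\phi].\tag{22}$$

Third, (7) and (8) imply that for every $k$

$$|J(\nabla u_{\delta,t})-J(t\nabla\psi_\delta)|\le C_kh_\delta^k.\tag{23}$$

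## 4 Linearized problem for $p>2$

Proposition 4.1 of [6] states that $\mathcal R(\delta,0)\to\mathcal R_0$. Here we expand $\mathcal R(\delta,t)$ to first order. Transport to a fixed domain and a weighted quadratic form are familiar tools for second shape derivatives; see [2]. We need no information about the critical set of $u_0$.

A *profile* is a locally Lipschitz function $\chi$ on $\overline\Omega\setminus\Sigma$ that equals $-\frac12$ on $\mathcal B_0^1$, $\frac12$ on $\mathcal B_0^2$ and $0$ on $\partial\Omega$, and that coincides near $\Sigma$ with

$$\big(\operatorname{dist}(\cdot,\mathcal B_0^1)-\operatorname{dist}(\cdot,\mathcal B_0^2)\big)/(2h_0).$$

Fix a profile. It satisfies $|\nabla\chi|\le C/h_0$. Put $A=DJ(\nabla u_0)$ and

$$G=\partial_d\chi\,J(\nabla u_0)-\big(\nabla\chi\cdot J(\nabla u_0)\big)e-\partial_du_0\,A\nabla\chi,\qquad f=A^{1/2}\nabla\chi,\qquad g=A^{-1/2}G,$$

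with $g=0$ where $\nabla u_0=0$. Then $|g|\le C|f|$, and $f\in L^2(\Omega_0)$ by (6).

Let $Y$ be the space of Lipschitz functions that vanish on $\partial\Omega$ and equal a single constant on both particles and on a neighborhood of $\Sigma$. Let $H$ be the closure of $\{A^{1/2}\nabla\phi:\phi\in Y\}$ in $L^2(\Omega_0;\mathbb R^d)$, and let $P$ be the orthogonal projection onto $H^\perp$. Define

$$a=\|Pf\|^2,\qquad\mathcal R_1=-\langle Pf,g\rangle.\tag{24}$$

**Proposition 4.1** *Let $p>2$. As $(\delta,t)\to(0,0)$,*

$$\mathcal R(\delta,t)=\mathcal R_0+\mathcal R_1\delta-at-\mathcal C_\delta J(t)+o(\delta+|t|).\tag{25}$$

*In particular, $a$ and $\mathcal R_1$ do not depend on the profile. If $a=0$, then $E_0\equiv0$ on $\partial\mathcal B_0^1$ or on $\partial\mathcal B_0^2$.*

**Proof.** *Step 1: transport.* Let $\rho$ and $\delta/\rho$ be small. Put

$$\zeta_\rho=\min\{1,(h_0/\rho-1)_+\},\qquad\zeta=\zeta_\rho,\qquad\Phi(x)=x+\delta\,\zeta_{\rho/4}(x)\chi(x)\,e.$$

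We have $|D\Phi-\mathrm{Id}|\le C\delta/\max\{h_0,\rho\}$, and $\Phi$ fixes $\partial\Omega$. So $\Phi$ is a bi-Lipschitz map of $\Omega$ onto itself, and $|h_\delta\circ\Phi-h_0|\le C\delta$. On $\mathcal B_0^i\cap\{h_0\ge\rho/2\}$ it is the translation by $\delta V_i$. By injectivity, a point $x$ with $h_0(x)\ge\rho$ belongs to $\mathcal B_0^i$ if and only if $\Phi(x)\in\mathcal B_\delta^i$.

Now set $\epsilon=\delta+|t|$ and $\rho=\epsilon^\sigma$. We choose $\sigma\in(0,\frac12)$ so small that $\sigma p<p-2$ and $(1/\sigma-1)(p-2)\ge4$. Write

$$\hat u=u_{\delta,t}\circ\Phi,\qquad w=\hat u-u_0,\qquad\hat J=\det D\Phi\;D\Phi^{-1}J(D\Phi^{-T}\nabla\hat u).$$

With $\mathbb M=\mathbb M(\nabla\hat u,\nabla u_0)$ and $G_\epsilon=(\hat J-J(\nabla\hat u))/\delta$, we have

$$\hat J-J(\nabla u_0)=\mathbb M\nabla w+\delta G_\epsilon.$$

Let $\mu=(|\nabla\hat u|+|\nabla u_0|)^{p-2}$. On $\Omega_0\cap\{h_0\ge\rho\}$ we have $|t|\le h_0^{1/\sigma}$, so (6) and (20) give

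$$\mu\le Ch_0^4,\qquad|G_\epsilon|\le C|\nabla\hat u|^{p-1}/h_0\le C\mu/h_0.\tag{26}$$

By (9), and since $J\in C^1$, we have $\mathbb M\to A$ locally uniformly and $G_\epsilon\to G$ almost everywhere in $\Omega_0$.

If $\phi\in Y$ is constant on $\{h_0\le\rho\}$, then $\phi\circ\Phi^{-1}\in X_\delta$ and $[\phi\circ\Phi^{-1}]=0$. Hence (21) and (22) give

$$\int_{\Omega_0}(\mathbb M\nabla w+\delta G_\epsilon)\cdot\nabla\phi=0.\tag{27}$$

*Step 2: the energy estimate.* Let $T_0+c_0$ be the mean of the values of $u_{\delta,t}$ on the two particles. The function $z=c_0+\zeta^2(w-t\chi-c_0)$ is admissible in (27). By (6) and (8), we have $|w-c_0|\le C\epsilon$ on $\{\rho\le h_0\le2\rho\}$. Thus $\nabla z=\zeta^2\nabla w+\zeta b$ with $|b|\le C\epsilon/h_0$. From (26), (27) and Young's inequality,

$$\int_{\Omega_0}\zeta^2\mu|\nabla w|^2\le C\epsilon^2\int_{\Omega_0\cap\{h_0\ge\rho\}}\mu h_0^{-2}\le C\epsilon^2.$$

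*Step 3: the limit.* Let $Q=\Omega_0\cap\{h_0\ge2\rho\}$. Since $|A|\le C\mu$, Step 2 shows that

$$q_\epsilon=\epsilon^{-1}\mathbf 1_Q\mathbb M^{1/2}\nabla w\qquad\text{and}\qquad v_\epsilon=\epsilon^{-1}A^{1/2}\nabla z\in H$$

are bounded in $L^2$. From any sequence $(\delta,t)\to(0,0)$, select a subsequence along which $q_\epsilon\rightharpoonup q$, $v_\epsilon\rightharpoonup v\in H$, $t/\epsilon\to\lambda_1$ and $\delta/\epsilon\to\lambda_2$.

On $Q$ we have $\nabla w=\nabla z+t\nabla\chi$. So $q=v+\lambda_1f$ on every compact subset of $\Omega_0\cap\{\nabla u_0\ne0\}$. As $A=0$ where $\nabla u_0=0$, it follows that $A^{1/2}q=A^{1/2}(v+\lambda_1f)$ almost everywhere.

Let $\phi\in Y$ or $\phi=\chi$. By (26) and dominated convergence, $\mathbf 1_Q\mathbb M^{1/2}\nabla\phi\to A^{1/2}\nabla\phi$ in $L^2$, and $\mathbf 1_QG_\epsilon\cdot\nabla\phi\to G\cdot\nabla\phi$ in $L^1$. Therefore

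$$\frac1\epsilon\int_Q(\hat J-J(\nabla u_0))\cdot\nabla\phi\to\langle v+\lambda_1f+\lambda_2g,\ A^{1/2}\nabla\phi\rangle.$$

For $\phi\in Y$ the left side is eventually zero, by (27). Hence $v+\lambda_1f+\lambda_2g=P(\lambda_1f+\lambda_2g)$. For $\phi=\chi$ the limit is then $\lambda_1a-\lambda_2\mathcal R_1$. Since the original sequence was arbitrary,

$$\int_Q(\hat J-J(\nabla u_0))\cdot\nabla\chi=at-\mathcal R_1\delta+o(\epsilon).\tag{28}$$

*Step 4: the flux.* Add a constant to $\psi_\delta$ to obtain a function $\tilde\psi$ with values $\mp\frac12$ on the particles. Then

$$\phi=(\zeta\chi)\circ\Phi^{-1}+(1-\zeta\circ\Phi^{-1})\tilde\psi$$

belongs to $X_\delta$, with $[\phi]=1$ and $|\nabla\phi|\le C/h_\delta$. By (22),

$$-\mathcal R(\delta,t)-\mathcal C_\delta J(t)=\int_{\Omega_\delta}\big(J(\nabla u_{\delta,t})-J(t\nabla\psi_\delta)\big)\cdot\nabla\phi.$$

By (23), the integral over $\Omega_\delta\setminus\Phi(Q)$ is $O(\rho^k)$ for every $k$. On $\Phi(Q)$, the term with $\psi_\delta$ contributes $O(|t|^{p-1}\rho^{-p})=o(\epsilon)$. So the right side equals $\int_Q\hat J\cdot\nabla\chi+o(\epsilon)$. By (21) and (6), we also have $\int_QJ(\nabla u_0)\cdot\nabla\chi=-\mathcal R_0+o(\epsilon)$. Together with (28), this proves (25).

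*Step 5: the case $a=0$.* In this case there are $\chi_j\in\chi+Y$ with $\int|\nabla u_0|^{p-2}|\nabla\chi_j|^2\to0$. Along a subsequence, the functions $v_j=\min\{|\chi_j|,\frac12\}$ all equal $\frac12$ on the same particle. Taking $\phi=(u_0-T_0)v_j^2$ in (21) gives

$$\int|\nabla u_0|^pv_j^2\le C\int|\nabla u_0|^{p-2}|\nabla v_j|^2\to0.$$

Suppose $E_0\ne0$ at a boundary point of that particle. Then $v_j\to0$ in $W^{1,2}$ on a one-sided neighborhood of the point, which contradicts the trace value $\frac12$. □

## 5 Proof of Theorem 2.2

The key observation is that, when $\mathcal R_0=0$, the values of $u_\delta-u_0$ on the two particles cannot be appreciably separated. From now on $p>1$ is arbitrary. Put

$$w=u_\delta-u_0,\qquad S_i=\partial\mathcal B_\delta^i\cup\big(\partial\mathcal B_0^i\cap\{h_0\ge\sqrt\delta\}\big),\qquad s=\min_{S_2}w-\max_{S_1}w.$$

**Lemma 5.1** *If $\mathcal R_0=0$, then $s\le C\delta^2$. If $p\ge2$, then $s\le C\delta^2+C(|\mathcal R_0|/\mathcal C_\delta)^{1/(p-1)}$ for every $U$.*

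**Proof of Lemma.** We may assume $s>0$. Let $s_1=\max_{S_1}w$ and $s_2=\min_{S_2}w$, and define

$$\phi=\Theta(w),\qquad\Theta(y)=\int_0^y\mathbf 1_{(s_1,s_2)}.$$

This function is Lipschitz, vanishes on $\partial\Omega$, and has oscillation $s$. It equals the constant $\Theta(s_i)$ on $S_i$. In particular, $\phi|_{\Omega_\delta}$ extends to an element of $X_\delta$ with jump $s$. By (22) and (5),

$$\int_\Omega J(\nabla u_\delta)\cdot\nabla\phi=0,\qquad\int_{\Omega_\delta}|\nabla\phi|^p\ge\mathcal C_\delta s^p.$$

On $\partial\mathcal B_0^i\setminus S_i$ we have $|\phi-\Theta(s_i)|\le s$, and $|J(E_0)|\le C_k\delta^k$ by (6). So (21) gives

$$\Big|\int_\Omega J(\nabla u_0)\cdot\nabla\phi+s\mathcal R_0\Big|\le C_k\,s\,\delta^k.$$

Almost everywhere, $\nabla\phi$ equals either $0$ or $\nabla u_\delta-\nabla u_0$. Subtracting and using (A), we obtain

$$c\int_{\{\nabla\phi\neq0\}}(|\nabla u_\delta|+|\nabla u_0|)^{p-2}|\nabla\phi|^2\le s\,(|\mathcal R_0|+C_k\delta^k).$$

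If $p\ge2$, the left side is at least $c\,\mathcal C_\delta s^p$. If $p<2$, the weight is at least $c\delta$ by (20), and Hölder's inequality bounds the left side from below by $c\delta s^2$. In both cases the claim follows by taking $k$ large. □

*A first bound on $t_\delta$.* For $y\in\partial\mathcal B_0^i$ we have the identities

$$\begin{aligned}w(y+\delta V_i)&=T_\delta^i-T_0-\big\{u_0(y+\delta V_i)-u_0(y)\big\},\\ w(y)&=T_\delta^i-T_0-\big\{u_\delta(y+\delta V_i)-u_\delta(y)\big\}.\end{aligned}\tag{29}$$

The first increment in braces is $O(\delta)$. The second is needed only when $h_0(y)\ge\sqrt\delta$. In that case $h_\delta\ge\sqrt\delta/2$ on the segment from $y$ to $y+\delta V_i$, so by (20) the increment is $O(\delta+\sqrt\delta\,|t_\delta|)$. Hence

$$t_\delta\le s+C\delta+C\sqrt\delta\,|t_\delta|.$$

Apply Lemma 5.1, and then repeat the argument with $-U$ in place of $U$. If $\mathcal R_0=0$, we get $|t_\delta|\le C\delta$. If $p\geq2$, we get $|t_\delta|\le C\delta+C(|\mathcal R_0|/\mathcal C_\delta)^{1/(p-1)}$, which together with (20) proves (iv).

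*The sharp bound.* Let $\mathcal R_0=0$. Now that $|t_\delta|\le C\delta$, estimates (7) and (9) give $\nabla u_\delta=E_0+o(1)$ on $\Omega_\delta\cap\{h_\delta\ge\sqrt\delta/2\}$.

Consider either increment in (29). At almost every point of the segment, the derivative in the direction $V_i$ is $0$ if the point lies in a particle, and is $V_i\cdot E_0(y)+o(1)$ otherwise. So the increment equals $\lambda\delta\,V_i\cdot E_0(y)+o(\delta)$ for some $\lambda\in[0,1]$, uniformly in $y$. Since $E_0=0$ on $\Sigma$, the maxima in (10) are nonnegative. Therefore

$$\min_{S_2}w\ge T_\delta^2-T_0-\frac\delta2\max_{\partial\mathcal B_0^2}E_0\cdot e-o(\delta),\qquad\max_{S_1}w\le T_\delta^1-T_0+\frac\delta2\max_{\partial\mathcal B_0^1}E_0\cdot e+o(\delta).$$

Thus $s\ge t_\delta-\tau_+\delta-o(\delta)$, and Lemma 5.1 yields $\limsup t_\delta/\delta\le\tau_+$. Replacing $U$ by $-U$ gives $\liminf t_\delta/\delta\ge\tau_-$.

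*The maximal field.* The case of constant $U$ is trivial, so assume $\nabla u_0\not\equiv0$. Suppose that $t_\delta\to0$, and fix a small $r$.

Outside $\Pi_\delta(r)$, (9) gives $\nabla u_\delta=E_0+o(1)$, so the supremum of $|\nabla u_\delta|$ there tends to $\|\nabla u_0\|_{L^\infty}$. Inside $\Pi_\delta(r)$ we have $|\nabla u_\delta-t_\delta\nabla\psi_\delta|\le Cr$. Moreover, $\delta\sup_{\Pi_\delta(r)}|\nabla\psi_\delta|\to1$ by (7) and (D). Letting $r\to0$, we conclude that

$$\|\nabla u_\delta\|_{L^\infty}=(1+o(1))\max\big\{|t_\delta|/\delta,\ \|\nabla u_0\|_{L^\infty}\big\}.\tag{30}$$

Because $|\tau_\pm|\le\|\nabla u_0\|_{L^\infty}$, this proves (11) and completes (i).

*Proof of (iii).* By (22), the flux of $\psi_\delta$ through $\partial\mathcal B_\delta^2$ is $-\mathcal C_\delta$. Hence

$$\mathcal C_\delta J(t_\delta)=\int_{\partial\mathcal B_\delta^2}\big(J(\nabla u_\delta)-J(t_\delta\nabla\psi_\delta)\big)\cdot n\,ds.$$

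By (23) the integrand is $O(h_\delta)$, so $\mathcal C_\delta\to\infty$ forces $t_\delta\to0$. The integral then tends to $\mathcal R_0$ by (9) and dominated convergence. Formula (12) follows from (30) if $\mathcal R_0\ne0$, and from (11) if $\mathcal R_0=0$.

*Proof of (ii).* Suppose that $\|\nabla u_\delta\|_{L^\infty}$ is bounded along a sequence $\delta\to0$. Then $t_\delta\to0$ along it. By (9), $\nabla u_\delta(y+\delta V_2)\to E_0(y)$ for every $y\in\partial\mathcal B_0^2\setminus\Sigma$. Dominated convergence in the third line of (4) gives $\mathcal R_0=0$. □

## 6 Proofs of the remaining results

**Proof of Theorem 2.3.** Part (i) is Proposition 4.1 with $t=t_\delta=O(\delta)$.

For (ii), take $\Phi$ and $\zeta$ from Step 1 of Section 4, now with $\rho=\sqrt\delta$. Their construction does not involve $p$. Put

$$\bar u=\big(T_0+\zeta(u_0-T_0)\big)\circ\Phi^{-1},\qquad\bar J=\Big(\frac{D\Phi\,J(\nabla u_0)}{\det D\Phi}\Big)\circ\Phi^{-1},\qquad v=u_\delta-\bar u.$$

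Then $v\in X_\delta$ and $[v]=t_\delta$. By (6) we have $|\bar J-J(\nabla\bar u)|\le C\delta$. Indeed, at the image of a point with $h_0\ge2\rho$ the difference is at most $C\delta|\nabla u_0|^{p-1}/h_0$, and elsewhere both terms are $O(\delta^k)$.

The bounded function $v\circ\Phi$ is constant on each set $\partial\mathcal B_0^i\cap\{h_0\ge\rho\}$. Since $\mathcal R_0=0$, (21) gives $\int\bar J\cdot\nabla v=O(\delta^2)$. Also $\int J(\nabla u_\delta)\cdot\nabla v=0$. With $\mu=(|\nabla u_\delta|+|\nabla\bar u|)^{p-2}$, we obtain

$$c\int\mu|\nabla v|^2\le C\delta\int|\nabla v|+C\delta^2.$$

Both gradients are bounded, by (6), (20) and Theorem 2.2(i). So $\mu\ge c$, and hence $\int\mu|\nabla v|^2\le C\delta^2$.

Let $r=\delta^\sigma$ with $\sigma\in(0,1)$, and choose $x\in\Omega_\delta$ with $h_\delta(x)=r$. By (D), the vertical segments across the gap that meet $B(x,r)$ have length at most $2r$. Along each of them $v$ changes by $t_\delta$, and $\mu\ge c(|t_\delta|/r+r^k)^{p-2}$ by (6) and (20). Therefore

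$$t_\delta^2\,r^{d-2}\big(|t_\delta|/r+r^k\big)^{p-2}\le C_k\delta^2.$$

Thus either $|t_\delta|\le r^{k+1}$ or $|t_\delta|^p\le C_k\delta^2r^{p-d}$. It remains to take $\sigma$ small and then $k$ large. □

**Proof of (15) and Corollary 2.4.** By (7) and (D), the energy of $\psi_\delta$ in the part $|x'|<r$ of the gap equals

$$(1+o(1))\int_{|x'|<r}\big(\delta+|x'|^2/R\big)^{1-p}dx'\qquad\text{as }r,\delta\to0.$$

This is the classical gap integral of Keller [9], used for general $p$ in [5, 6]. For fixed $r$ the remaining energy is bounded. If $\gamma>0$, the substitution $x'=\sqrt{R\delta}\,y$ gives (15). If $\gamma\le0$, we get $\mathcal C_\delta=O(\ln\delta^{-1})$.

With $\kappa_\delta=\mathcal C_\delta\delta^{p-2}$, equation (14) becomes

$$\kappa_\delta J(t_\delta/\delta)+a\,t_\delta/\delta=\mathcal R_1+o(1).$$

The coefficient $\kappa_\delta$ tends to $\infty$ for $d=2$, to $C_o$ for $d=3$, and to $0$ for $d\ge4$. Since $t_\delta/\delta$ is bounded, the three lines of (16) follow. □

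**Proof of Proposition 2.5.** Center the spheres at $\pm Re$. Start with a large ball $\Omega$ centered at the origin and $U=x_1$; the normalization of $U$ plays no role here. By uniqueness, $u_0$ is odd in $x_1$ and even in the other variables. Hence $T_0=0$, $\mathcal R_0=0$ and $\nabla u_0(-x)=\nabla u_0(x)$.

The strong maximum principle and Hopf's lemma [15] give $\partial_nu_0>0$ on $\partial\mathcal B_0^2\cap\{x_1>0\}$. By symmetry the two maxima in (10) coincide. So $\tau_+=\partial_du_0(x_*)>0$ at some point $x_*\in\partial\mathcal B_0^2\setminus\Sigma$.

We now place two electrodes near $\pm x_*$. Fix a small $r$. Let $K\subset B(x_*,r/4)$ be a smooth closed topological ball that avoids the interior of $\mathcal B_0^2$ and shares an open piece of boundary with it. For small $\eta>0$ put

$$K_\eta=K+\eta\,n(x_*),\qquad\Omega^\eta=\Omega\setminus\big(K_\eta\cup(-K_\eta)\big).$$

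Take $u_0|_{\partial\Omega^\eta}$ as the applied potential. It is smooth, because $\nabla u_0\ne0$ near $\pm x_*$. The touching solution in $\Omega^\eta$ is the restriction of $u_0$. So $\mathcal R_0=0$, and $\tau_+$ is unchanged.

We compute (24) in $\Omega^\eta$, starting from an odd profile $\chi$. Put $F=Pf$, and let $\chi_j\in\chi+Y$ be a minimizing sequence for $\int A\nabla\chi_j\cdot\nabla\chi_j$. Taking odd parts and truncating do not increase this integral. We may therefore assume that each $\chi_j$ is a profile with $|\chi_j|\le\frac12$.

Let $f_j,g_j$ be the corresponding fields. Then $Pf_j=F$ and $f_j\to F$ in $L^2$, and the $g_j$ are bounded in $L^2$. The definition of $G$ gives $f_j\cdot g_j=-\partial_du_0|f_j|^2$. Since $\mathcal R_1$ does not depend on the profile,

$$a=\int|F|^2,\qquad\mathcal R_1=-\lim_j\langle f_j,g_j\rangle=\int\partial_du_0\,|F|^2.\tag{31}$$

Each $\chi_j$ falls from $\frac12$ to $0$ across the layer of thickness at most $\eta$ between $\mathcal B_0^2$ and $K_\eta$. Hence $a\ge c(r)/\eta$.

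Next, let $\chi_*$ be a fixed profile for $\Omega$. Let $\omega$ be a cutoff that vanishes on $B(\pm x_*,r/2)$ and equals one outside $B(\pm x_*,r)$. The function $\phi_j=\omega^2(\chi_j-\chi_*)$ belongs to $Y$, so $\langle F,A^{1/2}\nabla\phi_j\rangle=0$. Letting $j\to\infty$ and using the Cauchy–Schwarz inequality, we get $\int\omega^2|F|^2\le C(r)$.

Thus the probability measure $a^{-1}|F|^2dx$ concentrates in $B(\pm x_*,r)$ as $\eta\to0$. Choose $r$ small and then $\eta$ small. By (31), we can make $a$ arbitrarily large and $\mathcal R_1/a$ arbitrarily close to $\tau_+$. For $d\ge3$, Corollary 2.4 gives $\lim t_\delta/\delta=\mathcal R_1/a+O(1/a)$, and the claim follows. □

**Proof of Theorem 2.6.** No point belongs to three particles, so different pairs have disjoint contact sets. Let $h_\delta$ be the sum of the distances to the two nearest particles. The condition on the $V_i$ gives $h_\delta\ge c\delta$. Let $t$ be the largest value of $|T_\delta^i-T_\delta^j|$ over the pairs that touch at $\delta=0$.

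Step 1 of Section 3 is local and does not use the orientation of the limiting slab. So (6) and (20) hold near every contact set, and (21) remains valid. Let $T_0^i=u_0|_{\mathcal B_0^i}$ and $w=u_\delta-u_0$. As in (29),

$$|w-(T_\delta^i-T_0^i)|\le\ell:=C(\delta+\sqrt\delta\,t)\quad\text{on }S_i.$$

Two of the $N$ numbers $T_\delta^i-T_0^i$ differ by $t$. So, in increasing order, two consecutive ones differ by at least $t/N$. If $s:=t/N-2\ell>0$, there is an interval $(s_1,s_2)$ of length $s$ such that each set $w(S_i)$ lies on one side of it, and both sides occur.

Suppose all $\mathcal R_0^i$ vanish, and use this interval to define $\phi$ as in Lemma 5.1. Then $\phi$ is constant on every $S_i$. Poincaré's inequality, applied to the extension of $\phi|_{\Omega_\delta}$ by constants, gives $\int_{\Omega_\delta}|\nabla\phi|^p\ge cs^p$. The proof of the lemma now yields $s\le C\delta^2$. Whatever the sign of $s$, we obtain $t\le C\delta$, and (20) bounds the field.

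Conversely, suppose the field is bounded along a sequence $\delta\to0$. A subsequence of $u_\delta$ converges to a Lipschitz function that is constant on each cluster of particles. The argument of Step 4 of Section 3, with one cutoff for each cluster, identifies this function with $u_0$. If the contact sets have zero surface measure, dominated convergence in the flux conditions gives $\mathcal R_0^i=0$ for all $i$. □
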